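# Architecture Search for Quantum Autoencoders with Tight Approximation Guarantees

Claude

*Autonomous unpublished manuscript*

## Abstract

Automated design of quantum autoencoders has relied on heuristics that say nothing about their distance from the best circuit. We give two polynomial-time search algorithms that compete with every depth-$d$ encoder on a $D$-dimensional lattice, for arbitrary input data and any latent size. Both may give up $\gamma n$ trash qubits out of $n$ qubits in total. The first respects the user's gate set, depth and resource budgets. Its global infidelity is within a factor $2^{O(d^D)}/\gamma$ of the optimum, up to an arbitrarily small additive error. The second uses a larger constant depth and achieves a factor arbitrarily close to $1/\gamma$. Neither factor depends on $n$. We prove that improving the first to $2^{o(d^D)}/\gamma$ is NP-hard, and that improving the second is NP-hard under the Small Set Expansion Hypothesis.

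## 1 Introduction

A quantum autoencoder (QAE) moves the information in an ensemble of states into a latent register and leaves the remaining trash qubits in a known state [2]. The encoder is useful only if it is cheap. Kulshrestha, Liu, Ushijima-Mwesigwa and Safro [1] therefore proposed to search over encoder architectures under constraints on depth or parameter count. Their algorithms, RES and RELM, found compact encoders on few-qubit benchmarks, but carry no guarantee on the quality of the result. Gaps do occur in QAE training: a recent study found that trained eight-qubit encoders can stay well short of the compression limit [4].

Two obstacles stand in the way of a guarantee. The trash fidelity is a global quantity, and its usual local substitute [3] can mislead the search by a factor of order $n$. In addition, the latent register may have exponentially large dimension and arbitrary contents, so the input cannot be learned first and compressed afterwards.

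We avoid both obstacles by passing the data through a sequence of local measurements that discard a small fraction of the copies. Local statistics of the surviving copies then control the global cost. Our contributions are these:

- **Search within the budgets.** Certified Local Search (CLS) returns an encoder that obeys all resource constraints and has an approximation factor independent of $n$ (Theorem 1).
- **Search with the best possible factor.** Water-filling Block Search (WBS) reaches the factor $1/\gamma$, up to any constant accuracy, at a larger constant depth (Theorem 2).
- **Matching hardness.** The dependence of CLS on depth and the leading constant of WBS are both optimal under standard assumptions (Theorems 3 and 4).

To our knowledge, these are the first size-independent approximation guarantees for QAE search with arbitrary data and an extensive latent register. The results are theoretical, and we report no experiments.

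## 2 Background

The $n$ qubits lie on a subgraph of the nearest-neighbour lattice $\mathbb Z^D$. A *full grid* is $\{1,\dots,\Lambda\}^D$ with all its edges. A circuit of depth $d$ has $d$ layers, each made of disjoint gates on single qubits or edges. The data are copies of $\rho=\sum_i p_i|\psi_i\rangle\langle\psi_i|$, about which we assume nothing.

**Definition 1 (Encoder and loss).** An encoder is a circuit $U$ together with a set $B$ of trash qubits. Its checks and its loss are

$$P_j(U)=U^\dagger|1\rangle\langle1|_jU,\qquad L(U,B)=1-\operatorname{Tr}\Big[\rho\prod_{j\in B}(I-P_j(U))\Big].$$

Thus $1-L$ is the trash fidelity optimized in [1, 2], with an all-zero reference state.

The loss also controls reconstruction. Let $\Pi=\prod_{j\in B}(I-P_j)$. The decoded version of $|\psi\rangle$ satisfies $\Pi|\psi\rangle\langle\psi|\Pi\preceq\rho_{\rm out}\preceq\Pi$. Its fidelity therefore lies between $\langle\psi|\Pi|\psi\rangle^2$ and $\langle\psi|\Pi|\psi\rangle$, so the average reconstruction infidelity lies between $L$ and $2L$.

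The *window* $W_j$ consists of the qubits within $\ell_\infty$-distance $d$ of $j$. It has at most

$$w=(2d+1)^D$$

qubits. For a depth-$d$ circuit, $P_j$ acts on $W_j$ and is determined by the at most $dw$ gates inside $W_j$. The checks of one circuit commute.

**Definition 2 (Admissible encoder).** A search space $\mathcal S$ is a fixed finite list of one- and two-qubit gate types. Each is a Lipschitz function of finitely many bounded angles, possibly none. Each type has $J$ nonnegative integer costs, such as its parameter count or its two-qubit gate count. Idling is free.

The user supplies $J$ budgets and a set $B_0$ of $N$ candidate trash qubits. An encoder is *admissible* if it has depth at most $d$, uses gates from $\mathcal S$, meets all budgets, and has $B\subseteq B_0$.

Taking $B_0$ to be all qubits lets the search place the trash register. Running times treat arithmetic and diagonalization of constant-size matrices as exact.

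## 3 Architecture Search by Filtering

### 3.1 Sequential filters

Let $W_1,\dots,W_t$ be disjoint regions. A *filter* assigns to each region an operator $0\preceq M_i\preceq I$ on it. We measure $\{M_i,F_i\}$, where $F_i=I-M_i$, and discard the copy on outcome $M_i$. Put $F_{<i}=F_1\cdots F_{i-1}$. The unnormalized state reaching region $i$ is

$$\sigma_i=\operatorname{Tr}_{W_i^c}[F_{<i}\,\rho]\succeq0 .$$

**Lemma 1.** For every filter:

(a) $1-\operatorname{Tr}[\rho F_1\cdots F_t]=\sum_i\operatorname{Tr}[M_i\sigma_i]$.

(b) Let $P_i$ be any projector on $W_i$, and let $R_i$ be an operator on $W_i$ with $R_i\preceq P_i$ and $R_i\preceq M_i$. Then

$$\sum_i\operatorname{Tr}[R_i\sigma_i]\le 1-\operatorname{Tr}\Big[\rho\prod_i(I-P_i)\Big].$$

*Proof.* Part (a) follows by summing $F_{<i}-F_{<i+1}=F_{<i}M_i$.

For (b), set $Q_i=\prod_{l\ge i}(I-P_l)$, $Q_{t+1}=I$ and $\Phi_i=\operatorname{Tr}[\rho F_{<i}(I-Q_i)]$. Then $\Phi_1$ is the right side of the claim, and $\Phi_{t+1}=0$. The projector $Q_{i+1}$ acts outside $W_i$, so

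$$(I-Q_i)-F_i(I-Q_{i+1})=P_iQ_{i+1}+M_i(I-Q_{i+1})\succeq R_i .$$

The positive operator $F_{<i}$ acts on yet other qubits. Hence $\Phi_i-\Phi_{i+1}\ge\operatorname{Tr}[R_i\sigma_i]$. Sum over $i$. ∎

Part (b) does not require $M_i$ to commute with $P_i$. This matters because the filter is built without knowing the optimal encoder, and it may disturb the states that this encoder accepts.

We choose each $M_i$ after estimating $\sigma_i$ on fresh copies.

**Lemma 2.** Suppose $W_i$ has dimension at most $q$. From $O(q^4\zeta^{-2}\log(q/\delta))$ copies, measured one at a time, we obtain $\hat\sigma_i\succeq0$ with $\|\hat\sigma_i-\sigma_i\|_1\le\zeta$, except with probability $\delta$.

*Proof.* For each Pauli string $S$ on $W_i$, apply the preceding filters. Record $0$ if the copy is discarded, and otherwise record the result of measuring $S$. The mean is $\operatorname{Tr}[S\sigma_i]$.

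By Hoeffding's inequality, the stated number of copies estimates all of these means to within $\zeta/q$. The resulting matrix has Frobenius error at most $\zeta/\sqrt q$. Projecting onto the positive cone does not increase that error, so the trace-norm error is at most $\zeta$. ∎

Below we divide the failure probability equally among the regions and condition on all estimates being accurate.

### 3.2 CLS Algorithm: Certified Local Search

The user specifies a tolerable loss $\tau$, and the algorithm tries to free as many qubits as possible.

**Theorem 1.** Fix $D$, $d$, $\mathcal S$ and $\theta>0$, and let $C=12w2^w$. Given $\tau,\delta\in(0,1)$, CLS returns an admissible encoder $(\hat U,\hat B)$ such that, with probability at least $1-\delta$,

$$L(\hat U,\hat B)\le\tau\qquad\text{and}\qquad|\hat B|\ge|B|-\Big(C\,\frac{L(U,B)}{\tau}+\theta\Big)N$$

for every admissible $(U,B)$. It uses $O(N^3\tau^{-2}\log(2N/\delta))$ copies and time $\operatorname{poly}(n,1/\tau,\log(1/\delta))$. For $D=1$ one may take $\theta=0$.

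Set $q=2^w$ and $\lambda=\tau/(2qN)$.

> **Algorithm 1 (CLS).**
> 1. Split $B_0$ into at most $w$ classes according to the coordinates modulo $2d+1$. Windows in one class are disjoint.
> 2. Build a separate filter for each class. Going through its windows in order, estimate $\sigma_j$ to accuracy $\lambda/4$ and set $M_j=\lambda(\hat\sigma_j+\lambda I)^{-1}$.
> 3. Define the score $s_j(U)=\|P_j(U)\,\hat\sigma_j\,P_j(U)\|$. Call $j$ *certified* for $U$ if $s_j(U)\le\lambda$.
> 4. Search classically for an admissible circuit with many certified sites, as described in the proof. Return it with those sites as trash.

**Lemma 3.** Let $(U,B)$ be any depth-$d$ encoder with $B\subseteq B_0$.

(a) If every site of $B$ is certified, then $L(U,B)\le\tau$.

(b) At most $CN\,L(U,B)/\tau$ sites of $B$ have $s_j(U)>\lambda/2$.

*Proof.* Write $A_j=\hat\sigma_j+\lambda I$.

(a) For a certified site, $\|A_j^{1/2}P_jA_j^{1/2}\|=\|P_jA_jP_j\|\le2\lambda$. Therefore $P_j\preceq2M_j$, that is, $F_j\preceq I-P_j/2$.

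Take a class $\mathcal C$ and let $\Pi_{\mathcal C}=\prod_{j\in B\cap\mathcal C}(I-P_j)$. Its windows are disjoint, so

$$\prod_{j\in\mathcal C}F_j\preceq\prod_{j\in B\cap\mathcal C}(I-P_j/2)\preceq I-\tfrac12(I-\Pi_{\mathcal C}).$$

Since $\sigma_j\preceq A_j$, we have $\operatorname{Tr}[M_j\sigma_j]\le\operatorname{Tr}[M_jA_j]\le q\lambda$. Lemma 1(a) now gives

$$\operatorname{Tr}[\rho(I-\Pi_{\mathcal C})]\le2q\lambda|\mathcal C|.$$

The projectors $\Pi_{\mathcal C}$ commute, so a union bound over the classes gives $L\le2q\lambda N=\tau$.

(b) Suppose $s=s_j(U)>\lambda/2$. Choose a unit vector $\phi$ in the range of $P_j$ with $\langle\phi|\hat\sigma_j|\phi\rangle=s$, and set

$$R_j=\frac{\lambda}{s+\lambda}|\phi\rangle\langle\phi|\preceq P_j .$$

For every vector $x$, Cauchy–Schwarz gives $|\langle\phi|x\rangle|^2\le(s+\lambda)\langle x|A_j^{-1}|x\rangle$. Hence also $R_j\preceq M_j$. Moreover,

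$$\operatorname{Tr}[R_j\sigma_j]\ge\frac{\lambda(s-\lambda/4)}{s+\lambda}\ge\frac\lambda6 .$$

Apply Lemma 1(b) to one class, with $R_j=0$ at all other sites and the zero projector at sites outside $B$. Its right side is at most $L(U,B)$, so the class contains at most $6L/\lambda$ such sites. The total is at most $6wL/\lambda=CNL/\tau$. ∎

*Proof of Theorem 1.* Lemma 3(a) gives the loss bound, and Lemma 2 gives the copy count. It remains to carry out step 4. Fix an admissible competitor $(U,B)$.

*Discretization.* Restrict the angles to a net that approximates each gate within $\lambda/(16dw)$ in operator norm. This leaves $K=(1/\lambda)^{O(1)}$ gates. Rounding $U$ to the net preserves its costs and moves each $P_j$ by at most $\lambda/8$.

Since $\|\hat\sigma_j\|\le2$, each score changes by at most $\lambda/2$. By Lemma 3(b), the rounded circuit has at least $|B|-CNL(U,B)/\tau$ certified sites.

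*Search on a line.* Let column $x$ list, for all $d$ layers, the gates whose leftmost qubit is $x$. Disjointness of gates constrains only adjacent columns, and $s_j$ depends only on columns $j-d,\dots,j+d$.

Sweep from left to right by dynamic programming. The state holds the last $2d+1$ columns and the costs spent so far, and takes $K^{O(d^2)}\cdot O(n)^J$ values. This maximizes the number of certified sites exactly.

*Search in higher dimensions.* We use the shifting method [18, 19]. Partition the lattice into boxes of side $\ell=\lceil2dD/\theta\rceil$, shifted by $(o,\dots,o)$ for $0\le o<\ell$. A given window is cut by box walls for at most $2dD\le\theta\ell$ shifts. Some shift therefore cuts at most $\theta N$ of the windows of $B_0$.

For this shift, delete from the rounded competitor all gates that cross a wall. It stays admissible, and the checks in uncut windows are unchanged.

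It thus suffices to optimize, for each shift, over circuits that act within boxes. Enumerate the $K^{O(d\ell^D)}$ circuits in each box. Record their costs and their numbers of certified sites with uncut windows. Combine the boxes by dynamic programming over the $O(n)^J$ cost vectors, and keep the best shift. ∎

### 3.3 WBS Algorithm: Water-filling Block Search

If the returned circuit may have a larger constant depth, $C$ can be replaced by $1$.

**Theorem 2.** Fix $D$, $d$ and $\theta\in(0,1]$. There is a constant $d'$ with the following property on every sufficiently large full grid. Given $\tau,\delta\in(0,1)$, WBS returns an encoder of depth at most $d'$, made of arbitrary one- and two-qubit gates, such that with probability at least $1-\delta$,

$$L(\hat U,\hat B)\le\tau\qquad\text{and}\qquad|\hat B|\ge|B|-\Big(\frac{L(U,B)}{\tau}+\theta\Big)n$$

for every depth-$d$ encoder $(U,B)$. It uses $O(n^3\tau^{-2}\log(n/\delta))$ copies and polynomial time.

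Set $\xi=\theta/8$ and $k_0=\lceil\log_2(1/\xi)\rceil$. Choose a constant $\ell$ with $2dD/\ell\le\xi$ and $k_0/\ell^D\le\xi$. In a large grid, $t$ disjoint cubes of side $\ell$, called blocks, cover at least $(1-\xi)n$ qubits. Put $\mu=\tau/((1+\xi)t)$.

> **Algorithm 2 (WBS).** For each block $i=1,\dots,t$:
> 1. Estimate $\sigma_i$ to accuracy $\xi\mu$.
> 2. Choose the level $\lambda_i>0$ with $\operatorname{Tr}\min(\hat\sigma_i,\lambda_i)=\mu$.
> 3. Set $M_i=\min(1,\lambda_i/\hat\sigma_i)$, with value $1$ on the kernel of $\hat\sigma_i$.
> 4. Let $\hat r_i$ be the number of eigenvalues of $\hat\sigma_i$ above $\lambda_i$. Choose a block unitary that maps their eigenvectors to states in which $\hat b_i=\ell^D-\lceil\log_2\hat r_i\rceil$ designated qubits are zero. Declare those qubits trash.

*Proof of Theorem 2.* Each stage discards mass

$$\operatorname{Tr}[M_i\sigma_i]\le(1+\xi)\mu=\tau/t.$$

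Inductively, $\operatorname{Tr}\sigma_i\ge1-(i-1)\tau/t>\tau/t$, so $\operatorname{Tr}\hat\sigma_i>\mu$. Hence the level exists, $\hat r_i\ge1$, and $\hat r_i\lambda_i\le\mu$.

The projector accepted by the new encoder in block $i$ dominates $F_i$. By Lemma 1(a), its loss is at most $\tau$. The block unitaries run in parallel, and each compiles to $2^{O(\ell^D)}$ nearest-neighbour gates [21]. Lemma 2 gives the copy count.

Now fix a competitor with loss $L<\tau$; for larger loss the claim is trivial. Let $b_i$ count its trash qubits whose windows lie inside block $i$. Uncovered qubits and block boundaries account for at most $2\xi n$ qubits, so

$$\sum_ib_i\ge|B|-2\xi n .$$

These $b_i$ checks accept a projector $\Pi_i$ on the block, of rank $r_i=2^{\ell^D-b_i}$. Let $E_i$ project onto the range of $M_i^{1/2}\Pi_i$, and define

$$R_i=M_i^{1/2}(I-E_i)M_i^{1/2}.$$

Then $0\preceq R_i\preceq M_i\preceq I$ and $R_i\Pi_i=0$, so $R_i\preceq I-\Pi_i$. Also $M_i^{1/2}\hat\sigma_iM_i^{1/2}=\min(\hat\sigma_i,\lambda_i)$, and $E_i$ has rank at most $r_i$. Therefore

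$$\operatorname{Tr}[R_i\sigma_i]\ge\mu-r_i\lambda_i-\xi\mu\ge\mu\Big(1-\xi-\frac{r_i}{\hat r_i}\Big).$$

Call block $i$ *bad* if $\hat b_i<b_i-k_0$. A bad block has $\hat r_i>2^{k_0}r_i$, and so $\operatorname{Tr}[R_i\sigma_i]\ge(1-2\xi)\mu$. Every other block has $\operatorname{Tr}[R_i\sigma_i]\ge0$. By Lemma 1(b) with $P_i=I-\Pi_i$, the number of bad blocks is at most

$$\frac{L}{(1-2\xi)\mu}=t\,\frac L\tau\cdot\frac{1+\xi}{1-2\xi}\le t\Big(\frac L\tau+4\xi\Big).$$

A bad block loses at most $\ell^D$ trash qubits relative to $b_i$. Any other block loses at most $k_0\le\xi\ell^D$. Since $t\ell^D\le n$, we get $|\hat B|\ge|B|-(L/\tau+7\xi)n$. ∎

### 3.4 Approximation factors

**Corollary 1.** Fix $\gamma,\xi\in(0,1)$. Let $\mathrm{OPT}$ be the least loss of an admissible encoder with at least $m\le N$ trash qubits. For any $\varepsilon\in(0,1)$, in time $\operatorname{poly}(n,1/\varepsilon)$ and with high probability, one can find an admissible encoder with at least $m-\gamma N$ trash qubits and loss at most

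$$\max\Big\{\varepsilon,\ \frac{1+\xi}{1-\xi}\cdot\frac C\gamma\,\mathrm{OPT}\Big\}.$$

In the setting of Theorem 2, with OPT taken over all depth-$d$ encoders, the same holds with $N=n$, $C=1$ and an output of constant depth.

*Proof.* Take $\theta=\xi\gamma$ and try $\tau=\varepsilon(1+\xi)^i<1$ for $i=0,1,\dots$. Stop at the first output with enough trash qubits. A run succeeds whenever $\tau\ge C\,\mathrm{OPT}/((1-\xi)\gamma)$. If no run succeeds, the claimed bound exceeds $1$, and the empty circuit with $\hat B=B_0$ meets it. ∎

## 4 Limits of Efficient Search

The following statements concern full grids and diagonal states $\rho$ given by efficient classical samplers. They therefore apply to quantum algorithms that receive copies of $\rho$, unless $\mathrm{NP}\subseteq\mathrm{BQP}$. The proofs are in the appendices.

### 4.1 Dependence on depth

**Theorem 3.** For each $D$ there is $c>0$ such that the following holds for every sufficiently large $d$. There are constants $\eta>0$ and $\gamma=\Theta(d^{-D})$ for which it is NP-hard, given $\rho$ and $m$, to distinguish:

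- **Yes:** some depth-$d$ encoder over $\{H,T,\mathrm{CNOT}\}$ has $m$ trash qubits and loss at most $\eta$.
- **No:** every depth-$d$ encoder, with arbitrary gates, that has at least $m-\gamma n$ trash qubits has loss greater than $2^{cd^D}\eta$.

Take $\tau=2^{cd^D}\eta$ and $\theta=\gamma/2$. If Theorem 1 held with $C\le\gamma2^{cd^D}/2$, the size of $\hat B$ would separate the two cases. So the best possible $C$ is $2^{\Theta(d^D)}$, unless $\mathrm{NP}\subseteq\mathrm{BQP}$. This already holds for the Clifford+$T$ search space listed in [1].

### 4.2 Dependence on the number of qubits given up

**Theorem 4.** Assume the Small Set Expansion Hypothesis [24]. For every $D$ and $d'$ and all rational $\gamma,\beta,\theta\in(0,1)$, it is NP-hard to distinguish:

- **Yes:** the empty circuit, with some set of at least $(\gamma-\theta)n$ trash qubits, has loss at most $(\gamma+\theta)\beta$.
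- **No:** every depth-$d'$ encoder with at least $\theta n$ trash qubits has loss greater than $(1-\theta)\beta$.

Take $\tau=(1-\theta)\beta$ with $\theta$ small. The Yes encoder then has $L/\tau\lesssim\gamma$ and about $\gamma n$ trash qubits, and no efficient algorithm can always retain even $\theta n$ of them. Under these assumptions:

- The coefficient $1$ of $L/\tau$ in Theorem 2 cannot be lowered, whatever constant output depth is allowed.
- For every fixed $\gamma$, no approximation factor below $1/\gamma$ is possible in Corollary 1.
- If no trash qubits may be given up, no constant factor is possible.

## 5 Examples and Scalability

**Local costs alone are not enough.** Allow only one-qubit gates and ask for $n/2$ trash qubits. Let the first half of the register be all ones with probability $1/n$, and all zeros otherwise. Let each qubit of the second half independently be one with probability $1/(2n)$.

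Exact minimization of the local cost $\sum_{j\in B}\operatorname{Tr}[\rho P_j]$ selects the second half. Its loss exceeds $1/5$, and still exceeds $1/10$ after half of those trash qubits are dropped. The first half has loss $1/n$. Local-cost minimization is thus off by a factor $\Omega(n)$, where Corollary 1 gives a constant.

**Hydrogen compression.** The best four-to-two encoder for $\mathrm H_2$ in [1] has 12 parameters and test infidelity about $10^{-6.5}$. In the standard Jordan–Wigner representation the ground states have the form $a|1100\rangle+b|0011\rangle$. Two parallel CNOTs compress them with zero loss, which is the familiar symmetry reduction.

Run CLS on a line with $d=1$, a parameter budget of zero, and CNOT in the search space. Theorem 1 guarantees a parameter-free encoder with at least two trash qubits and loss at most any chosen $\tau$.

**Scope.** The algorithms are polynomial in $n$, but the constants are large, and with continuous angles the exponent of CLS depends on $d$, $D$ and $\theta$. We make no claim of practical speed at the sizes tested in [1]. The filter measurements used in training can be deeper than the returned encoder. The coupling graph must be a lattice subgraph, whereas [1] permits gates between any pair of qubits.

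## 6 Related Work

### 6.1 Architecture search and autoencoders

RES and RELM [1], variable-structure ansätze [5] and the search methods surveyed in [6] are assessed empirically. Local costs approximate the global loss within a factor equal to the number of trash qubits [3]. Cha, Park and Lee [7] study how many ancillas an optimal autoencoder needs, which is a question of existence rather than efficient search.

### 6.2 Agnostic learning

Stabilizer bootstrapping [8] learns the best state of stabilizer dimension $n-k$, which amounts to Clifford compression to $k$ qubits. Its running time is exponential in $k$. The dependence on accuracy was improved for improper learning in [9].

The learners for product states [10] and matrix product states [11] seek one pure state, which corresponds to an empty latent register. They achieve additive error, which Theorem 3 rules out in our setting. The robust learner of [12] fits a product mixed state. The algorithms of [13, 14] assume that a shallow circuit prepared the entire state.

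| Method | Latent size | Guarantee on arbitrary data |
|---|---|---|
| RES, RELM [1] | any | none proved |
| Exact local-cost minimization [3] | any | factor $\lvert B\rvert$ |
| Stabilizer bootstrapping [8] | cost exponential in $k$ | additive, Clifford class |
| Product and MPS learning [10, 11] | zero | additive |
| CLS | any, plus $\gamma n$ | factor $2^{O(d^D)}/\gamma$, same budgets |
| WBS | any, plus $\gamma n$ | factor arbitrarily close to $1/\gamma$, constant depth |

### 6.3 Techniques

Lemma 1 is a noncommutative form of the local-ratio argument of Bar-Yehuda and Even [15]. The filters are related to outlier removal [16].

Subtracting a common level from a spectrum is the idea behind Frequent Directions [17]. Its closest quantum use is by Cedillo Vayson de Pradenne and Cotler [11], who shrink the singular values of a known vector along a chain and telescope the error. Here the shrinkage is a measurement on an unknown state, and it is charged against the loss of an unknown subspace of exponential dimension.

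The operator $R_i$ in Theorem 2 is Anderson's shorted operator [20]. With classical data and no gates, our problem is a weighted form of Minimum $k$-Union [26], where a $1/\gamma$ trade-off follows from threshold rounding of a linear program. Theorem 3 uses standard list decoding for Label Cover, and Theorem 4 amplifies a lemma of Manurangsi [25].

## 7 Conclusions

Shallow autoencoders on lattices can be designed in polynomial time with a guarantee that does not deteriorate with system size. Under the stated complexity assumptions, the best factor grows as $2^{\Theta(d^D)}$ with depth when the output must keep the same depth. It is exactly $1/\gamma$, up to arbitrarily small error, when a larger constant depth is allowed.

Three questions remain open here. One is whether the filter extends to all-to-all connectivity. Another is whether the number of qubits given up can be proportional to the latent size instead of $n$. The third is whether the copy complexity can be made nearly linear in $n$.

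## Appendix A Proof of Theorem 3

We use the following form of Label Cover hardness [22, 23]. An instance is a biregular bipartite graph $(X,Y,\mathcal E)$ with surjections $\pi_e:\Sigma\to\Gamma$ on its edges. Labels $a$ at $x$ and $b$ at $y$ satisfy $e=(x,y)$ if $\pi_e(a)=b$. There is an absolute $\kappa>0$ such that, for each fixed $u$, with $|\Sigma|=7^u$ and $|\Gamma|=2^u$, it is NP-hard to distinguish fully satisfiable instances from those of value at most $2^{-\kappa u}$.

By duplicating labels we take $\Sigma=\{0,1\}^h$ with $h=3u$.

**The gadget.** A block is a cube of side $\ell$ containing one flag qubit, $h$ data qubits and $z=\ell^D-h-1$ work qubits. It holds one of $2^h+1$ *symbols*, written in the order flag, data, work:

$$|a\rangle=|0,a,0^z\rangle\quad(a\in\Sigma),\qquad|\bot\rangle=|1,0^h,0^z\rangle .$$

For $a\in\Sigma$, let $V_a$ first XOR $a$ into the data if the flag is $1$, and then flip the flag if the data equal $a$. It sends every symbol except $a$ to a state whose flag and work qubits are all zero.

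To implement $V_a$, cut the block into subcubes of constant size, each with at most one data qubit. Join them by a spanning tree of height at most $D\ell$, rooted at the flag. For the first step, copy the flag down the tree, apply CNOTs, and erase the copies. For the second, compute the equality test up the tree, XOR it into the flag, and uncompute.

Each tree level takes constant depth, since NOT, SWAP and Toffoli have exact circuits over $\{H,T,\mathrm{CNOT}\}$. The total depth is $O(\ell)$. We can therefore choose $\ell=\Theta(d)$ and $h=3u=\Theta(d^D)$ so that every $V_a$ has depth at most $d$.

**The state.** Surround each block by a margin of width $2d$ of maximally mixed qubits. This forms a *cell* of volume $v=(\ell+4d)^D$. Assign $\nu\ge4v\cdot4^h$ cells to every edge, with $\nu$ polynomially bounded and $t=\nu|\mathcal E|$ a perfect $D$-th power. The cells tile a full grid of $n=tv$ qubits.

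Put $\omega=1/(2|\Sigma|+2|\Gamma|)$. Draw one scenario from the list below. Blocks that it does not mention hold $\bot$.

- With probability $1/2$, the *blank* scenario mentions no block.
- With probability $\omega/|X|$ each, scenario $(x,a)$ puts $a$ in all blocks of edges at $x$.
- With probability $\omega/|Y|$ each, scenario $(y,b)$ puts an independent uniform element of $\pi_e^{-1}(b)$ in each block of each edge $e$ at $y$.

Set $m=(z+1)t$, $\eta=2\omega$ and $\gamma=1/(2v)$.

**Yes case.** Fix a satisfying labelling. In each block of $e=(x,y)$ apply $V_a$, where $a$ is the label of $x$. Take the flag and work qubits as trash. Only scenarios pairing a vertex with its own label can be rejected, and their total probability is $2\omega$.

**No case.** Consider a depth-$d$ encoder with loss $L$ and at least $m-\gamma n=(z+\frac12)t$ trash qubits. We may assume $L<1/2$, since $1/(2\eta)\ge2^{h-1}$.

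Every trash window then meets a block, because a check on maximally mixed qubits fails with probability $1/2$. A window that meets a block lies in that block's cell. Call a cell *active* if at least $z+1$ trash windows meet its block. At most $v$ can do so, hence at least a $1/(2v)$ fraction of the cells are active.

In an active cell $i$, the checks accept a projector of normalized trace at most $2^{-z-1}$. Averaging over the margin gives an operator $0\preceq E_i\preceq I$ on the block with $\operatorname{Tr}E_i\le2^h$. The rejection probabilities $1-\langle s|E_i|s\rangle$ of the $2^h+1$ symbols thus sum to at least $1$. Decrease them to obtain a probability distribution, and draw a *forbidden symbol* $f_i$ from it, independently for each active cell.

Given the symbols in the blocks, the state is a product over cells. Hence $L$ is at least the probability that some active block holds its forbidden symbol. Fix the $f_i$ so that this remains true. No $f_i$ equals $\bot$, as the blank scenario would then give $L\ge1/2$.

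Call an edge *heavy* if at least a $1/(4v)$ fraction of its cells are active. At least a $1/(4v)$ fraction of the edges are heavy. A heavy edge $e=(x,y)$ has at least $4^h$ active cells, so some label $a_e$ is forbidden in at least $2^h$ of them.

Scenario $(x,a_e)$ always shows a forbidden symbol. Scenario $(y,\pi_e(a_e))$ shows one with probability at least $1-(1-2^{-h})^{2^h}\ge1/2$. Collect these labels, over all heavy edges, into lists $A_x$ and $A_y$. Then

$$L\ge\frac\omega2\big(\mathbb E_x|A_x|+\mathbb E_y|A_y|\big).$$

By biregularity and Markov's inequality, at most a $1/(8v)$ fraction of the edges have $|A_x|+|A_y|>16vL/\omega$. So at least a $1/(8v)$ fraction are heavy and have both lists no longer than this. Labelling each vertex randomly from its list, or arbitrarily if the list is empty, shows that

$$2^{-\kappa u}\ge\frac1{8v}\Big(\frac{\omega}{16vL}\Big)^2 .$$

Thus $L/\eta=\Omega(2^{\kappa u/2}v^{-3/2})=2^{\Omega(d^D)}$. ∎

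## Appendix B Proof of Theorem 4

Manurangsi [25] proves the following under the Small Set Expansion Hypothesis. For every $\alpha>0$, it is NP-hard to distinguish bipartite graphs with $M$ vertices per side that contain $K_{(1/2-\alpha)M,(1/2-\alpha)M}$ from those that contain no $K_{\alpha M,\alpha M}$.

Passing to the bipartite complement, with sides $X$ and $Y$, the two cases become:

- **Yes:** there are $S\subseteq X$ and $S'\subseteq Y$, both of density within $\alpha$ of $1/2$, such that all neighbours of $S$ lie in $S'$.
- **No:** every subset of $X$ of density at least $\alpha$ has a neighbourhood of density at least $1-\alpha$.

Choose $g$ with $2^{-g}\le\theta/2$, and then $\alpha$ with $2^g\alpha\le\theta/4$. Join $x\in X^g$ to $y\in Y^g$ when they are adjacent in every coordinate.

**Amplifying the Yes case.** Choose an upward-closed family $\mathcal A\subseteq\{0,1\}^g$ of density within $2^{-g}$ of $\gamma$. The strings whose binary value exceeds a suitable threshold will do. Let $X_{\mathcal A}$ consist of the tuples whose pattern of membership in $S$ lies in $\mathcal A$, and define $Y_{\mathcal A}$ likewise from $S'$.

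Upward closure puts all neighbours of $X_{\mathcal A}$ in $Y_{\mathcal A}$. Both sets have density within $2^{-g}+g\alpha\le\theta$ of $\gamma$.

**Amplifying the No case.** We show by induction on $g$ that every $A\subseteq X^g$ of density at least $(2^g-1)\alpha$ has a neighbourhood of density at least $1-2g\alpha$. The case $g=1$ is given.

Let $A'\subseteq X^{g-1}$ consist of the tails $x'$ whose section $\{x_1:(x_1,x')\in A\}$ has density at least $\alpha$. Then $A'$ has density at least $(2^g-2)\alpha$. The neighbourhood of each such section misses at most an $\alpha$ fraction of $Y$.

By Markov's inequality, all but a $2\alpha$ fraction of the vertices $y_1$ have a neighbour in the sections of at least half of $A'$. For each such $y_1$, these tails have density at least $(2^{g-1}-1)\alpha$, so the induction hypothesis applies to them. The neighbourhood of $A$ therefore has density at least

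$$(1-2\alpha)(1-2(g-1)\alpha)\ge1-2g\alpha.$$

In particular, sets of density at least $\theta/4$ have neighbourhoods of density at least $1-\theta/4$.

**The state.** Choose $\ell$ with $2d'D/\ell\le\theta/2$ and $2^{-\theta\ell^D/4}\le\theta/2$. Tile a full grid by cubic cells of side $\ell$, giving $M^{g(D-1)}$ cells to each $x\in X^g$.

With probability $1-\beta$, all qubits are zero. Otherwise draw $y\in Y^g$ uniformly, make the cells of its neighbours maximally mixed, and leave the other cells zero.

**Yes case.** Take all qubits in the cells of $X_{\mathcal A}$ as trash. There are at least $(\gamma-\theta)n$ of them. They can be nonzero only if $y\in Y_{\mathcal A}$, so the loss is at most $(\gamma+\theta)\beta$.

**No case.** Consider a depth-$d'$ encoder with at least $\theta n$ trash qubits. At least $\theta n/2$ of them have their radius-$d'$ window inside their own cell. Hence at least a $\theta/4$ fraction of the cells contain $\theta\ell^D/4$ or more such qubits.

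The owners of these cells have density at least $\theta/4$ in $X^g$. So at least a $1-\theta/4$ fraction of the choices of $y$ make one of these cells maximally mixed. That cell then passes its checks with probability at most $2^{-\theta\ell^D/4}\le\theta/2$. The loss is therefore at least

$$\beta(1-\theta/4)(1-\theta/2)>(1-\theta)\beta .\qquad∎$$
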